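# Unitary dilation of quantum stochastic flows with unbounded generators: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belavkin dilated completely positive (CP) quantum stochastic flows on $B(H)$ under domain and convergence hypotheses, given a unitary solution of an associated stochastic equation. We determine exactly which contractive CP flows have a Stinespring cocycle, an isometric dilation, or a unitary dilation on Fock space. No regularity of the generator is assumed, and the initial space is not enlarged. In particular, a quantum Markov semigroup on $B(H)$ is dilated by an adapted unitary Fock cocycle if and only if it is the minimal solution of a possibly unbounded Lindblad equation.

## 1. Introduction

### 1.1 Previous results

The main theorem of Belavkin [Be, §5] concerns the minimal CP flow of a form-generator defined on a common Fréchet domain. Under the continuity and convergence hypotheses of his §4 and his conditions 0)–3), it represents the flow by an operator cocycle. Its unitary dilation statement starts from a unitary solution of a specified quantum stochastic differential equation (QSDE).

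The strongest related results I know are the following.

* **Bounded generators.** Unitary dilation goes back to Hudson and Parthasarathy [HP]. Stinespring and dilation theorems for Markov-regular CP flows are proved in [GLW, GLSW], on general von Neumann algebras.
* **Unbounded QSDEs.** Mohari [Mo] and Fagnola [Fa] treat given coefficients satisfying domain hypotheses and the formal unitarity relations. The solution is unitary exactly when two associated minimal semigroups are conservative. Dilations under symmetry hypotheses are studied in [SG, Das].
* **General cocycles.** These need not satisfy a QSDE [Jo]. They have been characterised through their associated semigroups [AK, LW]. Lindsay and Sinha obtained an infinitesimal description in the holomorphic case; see [Li].
* **Abstract dilations.** Skeide [Sk] dilates every spatial Markov semigroup by a unitary cocycle over an abstract noise, and asks whether the cocycle is adapted.

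### 1.2 Definitions

Hilbert spaces are separable unless stated otherwise, and inner products are linear in the second variable. Fix $H\ne0$. We often suppress tensor factors of the identity.

For a Hilbert space $k$, possibly zero, the boson Fock space over $L^2([0,t);k)$ is
$$F_t(k)=\bigoplus_{n\ge0}L^2(\Delta_n(t);k^{\otimes n}),\qquad \Delta_n(t)=\{0<s_1<\dots<s_n<t\}.$$
Concatenation identifies $F_s(k)\otimes F_t(k)$ with $F_{s+t}(k)$. Write $\Omega$ for the vacuum, $\Gamma$ for second quantisation, and $p_b$ for the projection onto a subspace $b$.

The coherent unit vector $e_t(d)$ has components $e^{-t\|d\|^2/2}d^{\otimes n}$. Thus $e_{s+t}(d)=e_s(d)\otimes e_t(d)$ and
$$\langle e_t(c),e_t(d)\rangle=e^{-t\chi(c,d)},\qquad \chi(c,d)=\tfrac12\|c\|^2+\tfrac12\|d\|^2-\langle c,d\rangle .$$
The products $e_{t_1}(d_1)\otimes\dots\otimes e_{t_m}(d_m)$, with $\sum t_i=t$ and the $d_i$ in a fixed dense set, are total in $F_t(k)$.

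**Cocycles.** A *cocycle from $a$ to $b$* is a family of contractions
$$V_t:H\otimes F_t(a)\to F_t(b)\otimes H,\qquad V_0=1,\qquad V_{s+t}=(1\otimes V_t)(V_s\otimes1),$$
whose vacuum expectation $P_t=(\langle\Omega|\otimes1)V_t(1\otimes|\Omega\rangle)$ is a $C_0$-semigroup. For $a=b$ these are, after a tensor flip, the usual strongly continuous Fock-adapted right contraction cocycles [LW, Lemma 1.2]. An *HP cocycle* is a unitary cocycle with $a=b$. It is not required to solve a QSDE.

Let $R_t$ be time reversal on $F_t$, and put $\rho_t(u\otimes x)=R_tx\otimes u$. The Journé *dual* $\widetilde V_t=\rho_tV_t^*\rho_t$ is a cocycle from $b$ to $a$, and its dual is $V$.

A cocycle $U$ from $a'\supset a$ to $b'\supset b$ *dilates* $V$ if
$$V_t=(\Gamma(p_b)\otimes1)\,U_t|_{H\otimes F_t(a)}.$$
This relation is transitive and is preserved by duality.

A *column* is a cocycle $X$ from $0$ to $b$. Every column satisfies
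$$\|X_tu-\Omega\otimes u\|^2\le2\|u\|^2-2\operatorname{Re}\langle u,P_tu\rangle\to0\qquad(t\to0).\tag{1}$$
For a cocycle $V$ and $d\in a$, the formula $V^d_tu=V_t(u\otimes e_t(d))$ defines a column, because $\|e_t(d)-\Omega\|\to0$.

**Pairs.** A *pair* $(K,L)$ with noise $b$ consists of the generator $-K$ of a contraction $C_0$-semigroup and a linear map $L:D(K)\to b\otimes H$ with
$$\|Lu\|^2\le2\operatorname{Re}\langle u,Ku\rangle .$$
Each pair determines a minimal CP semigroup on $B(H)$ [Da, CF], recalled in §2. Semigroups arising this way are called *standard* [SHW].

The pair is *non-explosive* if the Feller equation
$$\langle Lu,(1\otimes Z)Lv\rangle-\langle Ku,Zv\rangle-\langle u,ZKv\rangle=\langle u,Zv\rangle\qquad(u,v\in D(K))\tag{2}$$
has no nonzero bounded solution $Z\ge0$.

Lemma 5 gives a bijection $(K,L)\mapsto X^{K,L}$ from pairs to columns. Write $(K_d,L_d)$ for the pair of $V^d$. We call $V$ *non-explosive* if the single pair $(K_0,L_0)$ is non-explosive.

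**Flows.** A *flow* with noise $a$ is a family of normal CP contractions
$$\phi_t:B(H)\to B(H\otimes F_t(a)),\qquad \phi_0=\mathrm{id},\qquad\phi_{s+t}=(\phi_s\otimes\mathrm{id})\circ\phi_t .$$
Its *coherent semigroups* are
$$T^d_t(B)=(1\otimes\langle e_t(d)|)\,\phi_t(B)\,(1\otimes|e_t(d)\rangle).$$
A *Stinespring cocycle* for $\phi$ is a cocycle $V$ from $a$ to some $b$ with $\phi_t(B)=V_t^*(1\otimes B)V_t$.

As in [Be], a *dilation* of $\phi$ is a cocycle $U$ from some $a'\supset a$ to some $b'$, together with a projection $p$ on $b'$, such that
$$\langle\xi,\phi_t(B)\xi\rangle=\langle U_t\xi,(\Gamma(p)\otimes B)U_t\xi\rangle\qquad(\xi\in H\otimes F_t(a)).\tag{3}$$
Here $\Gamma(p)$ is Belavkin's survival projection $I_t$.

### 1.3 New results

**Theorem 1.** Let $\phi$ be a flow.

(a) $\phi$ has a Stinespring cocycle if and only if every $T^d$ is standard. This condition is necessary for $\phi$ to have any dilation.

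Suppose it holds, and let $V$ be any Stinespring cocycle for $\phi$.

(b) $\phi$ has an isometric dilation if and only if $V$ is non-explosive.

(c) $\phi$ has a unitary dilation if and only if $V$ and $\widetilde V$ are non-explosive. The dilation can then be taken to be an HP cocycle.

**Theorem 2.** Let $V$ be a cocycle from $a$ to $b$.

(a) $V$ has an isometric dilation if and only if it is non-explosive. The dilation can be taken with the same input space $a$.

(b) $V$ has a unitary dilation if and only if $V$ and $\widetilde V$ are non-explosive. The dilation can be taken from $a\oplus\ell^2$ to $b\oplus\ell^2$.

These conditions remain necessary if one also allows compression from a larger initial space.

**Corollary 3.**

(a) Let $T$ be a semigroup of normal unital CP maps on $B(H)$. There is an HP cocycle $U$ with
$$\langle u,T_t(B)v\rangle=\langle U_t(u\otimes\Omega),(1\otimes B)U_t(v\otimes\Omega)\rangle$$
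if and only if $T$ is standard.

(b) Every contraction $C_0$-semigroup on $H$ is the vacuum expectation of an HP cocycle with initial space $H$.

(c) For a pair $(K,L)$ with noise $b$, there is an HP cocycle $U$ with $(\Gamma(p_b)\otimes1)U_t(u\otimes\Omega)=X^{K,L}_tu$ for all $u,t$ if and only if the pair is non-explosive.

Theorem 1 is the sharp form of the contractive case of Belavkin's theorem. His subfiltering dilation concerns vacuum input only, and Corollary 3(c) is its sharp form. Corollary 3 imposes no condition on an adjoint or dual equation. All these results concern $B(H)$ and Fock noise. They do not address other von Neumann algebras, or Skeide's question for non-Fock noises.

The proofs use the following description of the generators of all cocycles. Fix a countable dense set $S\subset a$ containing $0$. For a family of pairs $(K_d,L_d)_{d\in S}$ with noise $b$, and for $u\in D(K_c)$, $v\in D(K_d)$, put
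$$\kappa_{cd}(u,v)=\langle K_cu,v\rangle+\langle u,K_dv\rangle-\langle L_cu,L_dv\rangle-\chi(c,d)\langle u,v\rangle .$$
Write $\kappa\ge0$ if $\sum_{c,d}\kappa_{cd}(u_c,u_d)\ge0$ for every finitely supported family $u_d\in D(K_d)$.

**Theorem 4.** The map $V\mapsto(K_d,L_d)_{d\in S}$ is a bijection from the cocycles from $a$ to $b$ onto the families with $\kappa\ge0$. The cocycle is isometric if and only if $\kappa=0$ and $(K_0,L_0)$ is non-explosive.

In Belavkin's notation, $K_d=K+K_\bullet d+\frac12\|d\|^2$ and $L_d=L+L_\bullet d$, and $\kappa\ge0$ becomes $\boldsymbol\lambda(I)\le0$. Theorem 4 needs no common domain. Example 3 in §7 shows that this freedom is essential.

Several ingredients are borrowed. Generators with $d$-dependent domains appear in [LW]. The construction of $X^{K,L}$ and the idea of exit and reinsertion come from [Da, SHW], and criterion (2) is classical [Mo, CF]. The new steps are the stability of non-explosion under coherent input, the isometric completion of an arbitrary non-explosive cocycle, and the alternation of that completion with duality.

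## 2. Columns

Let $(K,L)$ be a pair and $P_t=e^{-tK}$. The map $L$ is continuous for the graph norm of $K$, and $\|LP_ru\|^2\le-\frac{d}{dr}\|P_ru\|^2$ for $u\in D(K)$. So $Ju(r)=LP_ru$ extends to a contraction $J:H\to L^2(\mathbb R_+;b\otimes H)$ with
$$\|P_tu\|^2+\int_0^t\|Ju(r)\|^2dr\le\|u\|^2,\qquad JP_su=Ju(s+\cdot).\tag{4}$$

With $s_0=0$ and $J_0=1$, define contractions $J_n:H\to L^2(\Delta_n(\infty);b^{\otimes n}\otimes H)$ by
$$J_{n+1}u(s_1,\dots,s_{n+1})=\big[J\big(J_nu(s_1,\dots,s_n)\big)\big](s_{n+1}-s_n).$$
Put
$$X_t^{(n)}u(s)=P_{t-s_n}J_nu(s)\quad(s\in\Delta_n(t)),\qquad \pi_n(t,u)=\int_{\Delta_n(t)}\|J_nu(s)\|^2ds,$$
with $\pi_0(t,u)=\|u\|^2$. The first relation in (4) gives
$$\|X_t^{(n)}u\|^2+\pi_{n+1}(t,u)\le\pi_n(t,u).$$
Hence $\pi_n$ decreases in $n$, and $X_t=X_t^{K,L}=\bigoplus_nX_t^{(n)}$ is a contraction. The second relation in (4) gives the cocycle identity, so $X$ is a column. By construction,
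$$X_tu(s_1,\dots,s_n,s_n+\cdot)=X_{t-s_n}\big(J_nu(s_1,\dots,s_n)\big),\tag{5}$$
where the dot stands for an arbitrary finite configuration.

The minimal semigroup of $(K,L)$ is by definition the limit of the iteration $T^{[0]}_t(B)=P_t^*BP_t$,
$$\langle u,T_t^{[n+1]}(B)v\rangle=\langle P_tu,BP_tv\rangle+\int_0^t\langle LP_ru,T^{[n]}_{t-r}(B)LP_rv\rangle\,dr .$$
By (5), $T_t^{[n]}(B)=\sum_{j\le n}X_t^{(j)*}(1\otimes B)X_t^{(j)}$. So the minimal semigroup is $X_t^*(1\otimes B)X_t$.

Let $X'$ be the column of another pair $(K',L')$ with noise $b$. For $u\in D(K)$ and $v\in D(K')$, (5) gives
$$\langle X_tu,X'_tv\rangle=\langle P_tu,P'_tv\rangle+\int_0^t\langle X_{t-r}LP_ru,X'_{t-r}L'P'_rv\rangle\,dr .$$
By (1), the integrand tends to $\langle Lu,L'v\rangle$ uniformly as $t\to0$. Therefore
$$\frac d{dt}\Big|_{0+}\langle X_tu,X'_tv\rangle=\langle Lu,L'v\rangle-\langle Ku,v\rangle-\langle u,K'v\rangle.\tag{6}$$

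**Lemma 5.** Every column $V$ equals $X^{K,L}$ for a unique pair.

*Proof.* Let $P_t=e^{-tK}$ be the vacuum component of $V_t$, and let $A_t:H\to L^2((0,t);b\otimes H)$ be its one-particle component. The cocycle identity gives, almost everywhere,
$$A_{s+t}u(r)=P_tA_su(r)\quad(r<s),\qquad A_{s+t}u(s+r)=A_tP_su(r)\quad(r<t).\tag{7}$$

For $h=2^{-m}$ define $J^hu(ih+r)=A_hP_{ih}u(r)$, where $0\le r<h$ and $i\ge0$. Since $\|A_hv\|^2+\|P_hv\|^2\le\|v\|^2$, the operator $J^h$ satisfies the inequality in (4) for $t\in h\mathbb N$. A subsequence converges in the weak operator topology to a contraction $J$. This limit satisfies the inequality for dyadic $t$, hence for all $t$.

By (7),
$$A_tu(r)=P_{t-(i+1)h}J^hu(r)\qquad\text{when } ih\le r<(i+1)h\le t .$$
The operator of multiplication by this step function of $r$, taken to be zero elsewhere, converges $*$-strongly to multiplication by $1_{r<t}P_{t-r}$. Hence
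$$A_tu(r)=P_{t-r}Ju(r).$$
Letting rational $t$ decrease to $r$ shows that this identity determines $J$. The same argument, applied to the second identity in (7), gives $JP_su=Ju(s+\cdot)$.

We now argue as in [We]. Since $J$ intertwines $P$ with the left shift, it maps $D(K)$ into the Sobolev space $H^1(\mathbb R_+;b\otimes H)$. Put $Lu=Ju(0)$ for $u\in D(K)$. Then $Ju(r)=LP_ru$, and differentiating the inequality in (4) at $t=0$ shows that $(K,L)$ is a pair.

The columns $V$ and $X^{K,L}$ have the same zero- and one-particle components. By the cocycle identity, they agree on configurations having at most one point in each cell of a given partition of $[0,t)$. Every finite configuration has this property for a fine enough dyadic partition. So $V=X^{K,L}$. The pair is unique because $V$ determines $P$ and $J$. ∎

## 3. Explosion

For a pair $(K,L)$ define a normal CP contraction $Q$ on $B(H)$ by
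$$\langle u,Q(Z)v\rangle=\int_0^\infty e^{-r}\langle Ju(r),(1\otimes Z)Jv(r)\rangle\,dr .$$

**Lemma 6.** The following are equivalent.

1. $(K,L)$ is non-explosive.
2. $Q^n(1)\to0$ strongly.
3. $\pi_n(t,u)\to0$ for all $t$ and $u$.
4. There are $\delta>0$ and $\theta<1$ with $\lim_n\pi_n(\delta,u)\le\theta\|u\|^2$ for all $u$.

*Proof.* Equation (2) is equivalent to
$$\frac d{dr}\,e^{-r}\langle P_ru,ZP_rv\rangle=-e^{-r}\langle LP_ru,ZLP_rv\rangle\qquad(u,v\in D(K)).$$
Integrating gives $Z=Q(Z)$. Conversely, $Z=Q(Z)$ gives
$$e^{-r}\langle P_ru,ZP_rv\rangle=\int_r^\infty e^{-s}\langle LP_su,ZLP_sv\rangle\,ds,$$
which we can differentiate. So the solutions of (2) are the fixed points of $Q$.

The sequence $Q^n(1)$ decreases to a fixed point $Z_\infty$. Every positive fixed point $Z$ satisfies $Z\le\|Z\|Q^n(1)$, and so $Z\le\|Z\|Z_\infty$. This proves 1⇔2.

Next,
$$\langle u,Q^n(1)u\rangle=\int_{\Delta_n(\infty)} e^{-s_n}\|J_nu(s)\|^2ds=\int_0^\infty e^{-t}\pi_n(t,u)\,dt .$$
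Since $\pi_n$ increases in $t$, this proves 2⇔3. Clearly 3 implies 4. Finally, 4 gives $\|Z_\infty\|\le\theta(1-e^{-\delta})+e^{-\delta}<1$. Then $Z_\infty\le\|Z_\infty\|Z_\infty$ forces $Z_\infty=0$. ∎

In particular, a cocycle with output space $b=0$ is non-explosive.

**Lemma 7.** Let $V$ be a cocycle from $a$ to $b$.

(a) If $V$ is non-explosive, then $(K_d,L_d)$ is non-explosive for every $d\in a$.

(b) Suppose $V^0_t=(\Gamma(p_b)\otimes p_H)W^0_t|_H$, where $W$ is an isometric cocycle with initial space $H'\supset H$ and output space $b'\supset b$. Then $V$ is non-explosive. In particular, isometric cocycles are non-explosive.

*Proof.* Fix $t>0$ and $n,m\ge1$, and put $t_i=it/m$. On $F_{t_i}(b)$ define two projections:

* $N_i$ projects onto configurations with fewer than $n$ points;
* $\Pi_i$ projects onto configurations whose $n$th point exists and lies in $[t_{i-1},t_i)$.

They are orthogonal, and $\Pi_i+N_i=N_{i-1}\otimes1$. For $\xi\in H\otimes F_t(a)$ put $\xi_i=(V_{t_i}\otimes1)\xi$ and
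$$q^V_m(\xi)=\sum_{i=1}^m\|\Pi_i\xi_i\|^2 .$$
The vector $\xi_i$ is obtained from $\xi_{i-1}$ by a contraction that does not act on $F_{t_{i-1}}(b)$. Therefore
$$\|\Pi_i\xi_i\|^2+\|N_i\xi_i\|^2\le\|N_{i-1}\xi_{i-1}\|^2 .$$
Summing over $i$,
$$q^V_m(\xi)\le\|\xi\|^2-\|N_mV_t\xi\|^2.\tag{8}$$

Let $\lceil s\rceil$ be the first partition point after $s$, and let a superscript $d$ refer to the pair $(K_d,L_d)$. By (5), (1) and dominated convergence,
$$q^V_m(u\otimes e_t(d))=\int_{\Delta_n(t)}\big\|V^d_{\lceil s_n\rceil-s_n}J^d_nu(s)\big\|^2ds\ \longrightarrow\ \pi^d_n(t,u)\qquad(m\to\infty).\tag{9}$$

(a) By (8), $(q_m^V)^{1/2}$ is a seminorm bounded by the norm. So (9) gives
$$\pi_n^d(t,u)^{1/2}\le\pi_n^0(t,u)^{1/2}+\|u\|\,\|e_t(d)-\Omega\| .$$
Let $n\to\infty$, and choose $t$ so small that $\|e_t(d)-\Omega\|<1$. Then condition 4 of Lemma 6 holds for $(K_d,L_d)$.

(b) The projections $\Pi_i$ commute with $\Gamma(p_b)$. Hence, by (8) for $W$,
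$$q^V_m(u\otimes\Omega)\le q^W_m(u\otimes\Omega)\le\|(1-N_m)W^0_tu\|^2 .$$
The right side is the squared norm of the part of $W^0_tu$ with at least $n$ particles. It does not depend on $m$, and it tends to $0$ as $n\to\infty$. By (9), $\pi^0_n(t,u)\to0$. ∎

The next lemma says that reinserting lost mass at a fixed vector cannot cause explosion.

**Lemma 8.** Let $(K,L)$ be non-explosive with noise $b$, and let $\eta\in H$ be a unit vector. Let $M:D(K)\to l$ be a linear map into a Hilbert space, with
$$\|Lu\|^2+\|Mu\|^2\le2\operatorname{Re}\langle u,Ku\rangle .$$
Put $\widehat Lu=Lu\oplus(Mu\otimes\eta)\in(b\oplus l)\otimes H$. Then $(K,\widehat L)$ is non-explosive.

*Proof.* Define bounded positive operators $A$ and $A'$ by
$$\langle u,Au\rangle=\int_0^\infty e^{-r}\|MP_ru\|^2dr,\qquad \langle u,A'u\rangle=\int_0^\infty e^{-r}\|P_ru\|^2dr\qquad(u\in D(K)).$$
Then $\widehat Q(Z)=Q(Z)+\langle\eta,Z\eta\rangle A$. Integration by parts gives $A\le1-Q(1)-A'$. Applying $Q^j$ and summing, we obtain
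$$\sum_{j<n}Q^j(A)\le1-A'\qquad(n\ge1).$$

Let $Z\ge0$ be a fixed point of $\widehat Q$, and put $z=\langle\eta,Z\eta\rangle$. Iterating $Z=Q(Z)+zA$ gives
$$Z=Q^n(Z)+z\sum_{j<n}Q^j(A)\le\|Z\|Q^n(1)+z(1-A').$$
Letting $n\to\infty$ yields $Z\le z(1-A')$. Since $\langle\eta,A'\eta\rangle>0$, evaluation at $\eta$ forces $z=0$. Hence $Z=0$. ∎

## 4. Proof of Theorem 4

**Necessity and injectivity.** Let $V$ be a cocycle. For a finitely supported family $u_d\in D(K_d)$, put $\xi_t=\sum_du_d\otimes e_t(d)$. The function $\|\xi_t\|^2-\|V_t\xi_t\|^2$ is nonnegative and vanishes at $t=0$. By (6), its right derivative there is $\sum\kappa_{cd}(u_c,u_d)$. So $\kappa\ge0$. If $V$ is isometric, then $\kappa=0$, and $V$ is non-explosive by Lemma 7(b).

The columns $V^d$, $d\in S$, determine $V$, because
$$V_t\big(u\otimes e_{t_1}(d_1)\otimes\dots\otimes e_{t_m}(d_m)\big)=V^{d_m}_{t_m}\cdots V^{d_1}_{t_1}u.\tag{10}$$

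**Surjectivity.** Suppose $\kappa\ge0$. Let $l$ be the separated completion of the algebraic direct sum $\bigoplus_{d\in S}D(K_d)$ for the form $\kappa$. The canonical maps $M_d:D(K_d)\to l$ satisfy
$$\kappa_{cd}(u,v)=\langle M_cu,M_dv\rangle.\tag{11}$$
Since $\|M_du\|^2\le2\operatorname{Re}\langle u,K_du\rangle$, each $M_d$ is continuous for the graph norm. So $l$ is separable.

Let $X^d$ be the column of $(K_d,L_d)$. For finitely supported $u_d\in D(K_d)$ and $0\le r\le t$, direct differentiation gives
$$-\frac d{dr}\Big\|\sum_dP^d_ru_d\otimes e_{t-r}(d)\Big\|^2=\Big\|\sum_dL_dP^d_ru_d\otimes e_{t-r}(d)\Big\|^2+\Big\|\sum_dM_dP^d_ru_d\otimes e_{t-r}(d)\Big\|^2 .$$
Integrating over $[0,t]$,
$$\Big\|\sum_dP^d_tu_d\Big\|^2+\int_0^t\Big\|\sum_dJ^du_d(r)\otimes e_{t-r}(d)\Big\|^2dr\le\Big\|\sum_du_d\otimes e_t(d)\Big\|^2,$$
with equality if $\kappa=0$. By continuity this extends to all $u_d\in H$, and then componentwise to $u_d\in b^{\otimes n}\otimes H$. Applying it repeatedly to its own integrand gives
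$$\sum_{j<n}\Big\|\sum_dX_t^{d,(j)}u_d\Big\|^2+\int_{\Delta_n(t)}\Big\|\sum_dJ^d_nu_d(s)\otimes e_{t-s_n}(d)\Big\|^2ds\le\Big\|\sum_du_d\otimes e_t(d)\Big\|^2,\tag{12}$$
again with equality if $\kappa=0$.

Let $E_t$ be the closed span of $\{e_t(d):d\in S\}$. By (12), the rule $u\otimes e_t(d)\mapsto X^d_tu$ defines a contraction $v_t:H\otimes E_t\to F_t(b)\otimes H$.

For a partition $t=t_1+\dots+t_m$, composing $v_{t_1},\dots,v_{t_m}$ gives a contraction on $H\otimes E_{t_1}\otimes\dots\otimes E_{t_m}$. It acts by formula (10), with $X^d$ in place of $V^d$. These subspaces increase under refinement and have dense union. The contractions are compatible because each $X^d$ is a cocycle. They therefore define a contraction $V_t$ on $H\otimes F_t(a)$. By (10), $V$ satisfies the cocycle identity, and $V^d=X^d$ for $d\in S$. In particular its vacuum expectation is $e^{-tK_0}$, so $V$ is a cocycle.

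**Isometry.** Suppose $\kappa=0$ and $(K_0,L_0)$ is non-explosive. By Lemma 7(a), applied to the cocycle just constructed, every $(K_d,L_d)$ is non-explosive. The integral in (12) is at most $\big(\sum_d\pi^d_n(t,u_d)^{1/2}\big)^2$, which tends to $0$. So each $v_t$ is isometric, and hence so is $V_t$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

All necessity statements in Theorem 2 follow from Lemma 7(b), applied to $V$ and, in the unitary case, also to $\widetilde V$.

**Sufficiency in Theorem 2(a).** Let $V$ be non-explosive, take $l$ and $M_d$ from (11), and fix a unit vector $\eta\in H$. Put
$$\widehat L_du=L_du\oplus(M_du\otimes\eta)\in(b\oplus l)\otimes H .$$
By (11), the family $(K_d,\widehat L_d)_{d\in S}$ has $\widehat\kappa=0$. By Lemma 8, $(K_0,\widehat L_0)$ is non-explosive. Theorem 4 gives an isometric cocycle $W$ from $a$ to $b\oplus l$ with these pairs.

Since $(p_b\otimes1)\widehat L_d=L_d$, the construction in §2 gives $(\Gamma(p_b)\otimes1)W^d_t=V^d_t$ for $d\in S$. By (10), $W$ dilates $V$.

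The input space has not changed, so $W_t^*(\Omega\otimes u)=V_t^*(\Omega\otimes u)$. That is,
$$\widetilde W^{\,0}=\widetilde V^{\,0}.\tag{13}$$

**Sufficiency in Theorem 2(b).** Call a cocycle *good* if it and its dual are non-explosive. If $V$ is good, then the dilation $W$ above is good: $W$ is non-explosive because it is isometric, and $\widetilde W$ is non-explosive by (13).

So every good cocycle has a good isometric dilation. By duality, every good cocycle also has a good co-isometric dilation. Alternating these two steps, we obtain cocycles $V^{[n]}$ from $a_n$ to $b_n$ such that:

* $V^{[0]}=V$, and $V^{[n+1]}$ dilates $V^{[n]}$;
* $V^{[n]}$ is isometric for odd $n$ and co-isometric for even $n>0$.

Let $a_\infty$ and $b_\infty$ be the completions of $\bigcup a_n$ and $\bigcup b_n$. The subspaces $F_t(a_n)$ and $F_t(b_n)$ increase, with dense unions in $F_t(a_\infty)$ and $F_t(b_\infty)$. The matrix elements of the contractions $V_t^{[n]}$ are consistent. So there is a contraction
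$$U_t:H\otimes F_t(a_\infty)\to F_t(b_\infty)\otimes H$$
that compresses to every $V_t^{[n]}$. Extended by zero, $V_t^{[n]}$ converges strongly to $U_t$. Hence $U$ satisfies the cocycle identity. It has the same vacuum expectation as $V$, so it is a cocycle dilating $V$.

For odd $n$ and $\xi\in H\otimes F_t(a_n)$,
$$\|\xi\|\ge\|U_t\xi\|\ge\|V^{[n]}_t\xi\|=\|\xi\| .$$
Such vectors are dense, so $U_t$ is isometric. The same argument with even $n$ shows that $U_t^*$ is isometric. Thus $U$ is unitary.

Finally, use $F_t(k\oplus\ell^2)=F_t(k)\otimes F_t(\ell^2)$ and tensor $U_t$ with the identity of $F_t(\ell^2)$. This makes the complements of $a$ and $b$ both infinite-dimensional, and gives a unitary dilation from $a\oplus\ell^2$ to $b\oplus\ell^2$. ∎

These last two spaces are isomorphic, and identifying them makes the dilation an HP cocycle.

**Proof of Corollary 3.** The dual of a column has output space $0$, so it is non-explosive. Hence (c) is a special case of Theorem 2(b). Part (b) is the case $b=0$ of (c).

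For (a), suppose $U$ exists. Then $T_t(B)=U_t^{0*}(1\otimes B)U^0_t$, which is standard by Lemma 5.

Conversely, suppose $T_t(B)=X_t^*(1\otimes B)X_t$ with $X=X^{K,L}$. Since $T$ is unital, $X$ is isometric, hence non-explosive. Take $U$ from (c). The projection $X_tu$ of $U_t(u\otimes\Omega)$ has full norm, so $U_t(u\otimes\Omega)=X_tu$. ∎

## 6. Proof of Theorem 1

In this section a *product system* is a family of Hilbert spaces $(G_t)_{t>0}$ with associative unitary identifications $G_s\otimes G_t=G_{s+t}$. No separability or measurability is assumed. A *morphism* is a family of contractions with $C_{s+t}=C_s\otimes C_t$. A *unit* is a family of vectors with $x_{s+t}=x_s\otimes x_t$.

A *realisation* of $\phi$ is a product system $G$ together with contractions $Y_t:H\otimes F_t(a)\to G_t\otimes H$ that satisfy the cocycle identity and $\phi_t(B)=Y_t^*(1\otimes B)Y_t$. The following lemma is the construction of [BS, BM], applied to flows.

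**Lemma 9.** Every flow has a realisation. For any two realisations $(G,Y)$ and $(G',Y')$ there is a morphism $C:G\to G'$ with $Y'_t=(C_t\otimes1)Y_t$.

*Proof.* Let $y_t:H\otimes F_t(a)\to D_t\otimes H$ be the minimal Stinespring operator of the normal CP map $\phi_t$. Every other Stinespring operator for $\phi_t$ equals $(i\otimes1)y_t$ for a unique isometry $i$.

Applied to $(1\otimes y_t)(y_s\otimes1)$, this gives isometries $\beta_{s,t}:D_{s+t}\to D_s\otimes D_t$. They are coassociative by uniqueness. Let $\widehat G_t$ be the inductive limit of the spaces $D_{t_1}\otimes\dots\otimes D_{t_m}$ over partitions of $[0,t]$. The partitions containing a given point are cofinal, so $\widehat G$ is a product system. With the inclusions $D_t\subset\widehat G_t$, the pair $(\widehat G,y)$ is a realisation.

For any realisation $(G,Y)$, the isometries $i_t:D_t\to G_t$ satisfy $i_{s+t}=(i_s\otimes i_t)\beta_{s,t}$, again by uniqueness. So they extend to an isometric morphism $I:\widehat G\to G$ carrying $y$ to $Y$. Construct $I'$ likewise and take $C=I'I^*$. ∎

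### Part (a)

If $V$ is a Stinespring cocycle, then $T^d_t(B)=V_t^{d*}(1\otimes B)V_t^d$, which is standard by Lemma 5. If $U$ is a dilation as in (3), then $(\Gamma(p)\otimes1)U_t|_{H\otimes F_t(a)}$ is a Stinespring cocycle.

Conversely, suppose that for each $d\in S$ there is a column $X^d$, with noise $b_d$, such that $T^d_t(B)=X_t^{d*}(1\otimes B)X_t^d$. Take a realisation $(G,Y)$ of $\phi$ and put $Y^d_tu=Y_t(u\otimes e_t(d))$. Both $X^d$ and $Y^d$ realise $T^d$, regarded as a flow with noise $0$. Lemma 9 gives morphisms $C^d:F(b_d)\to G$ with
$$Y^d_t=(C^d_t\otimes1)X^d_t .$$

Let $\mathcal U$ be the countable set of units $x_t=C^d_te_t(c)$, where $d\in S$ and $c$ runs through a countable dense subset of $b_d$. Let $G'_t$ be the closed span of all products $x^1_{t_1}\otimes\dots\otimes x^m_{t_m}$ with $x^i\in\mathcal U$ and $\sum t_i=t$. Then $G'$ is a product subsystem containing the range of each $C^d$. By (10) for $Y$, the operator $Y_t$ maps into $G'_t\otimes H$.

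For $x_t=C^d_te_t(c)$ and a unit vector $u$, (1) gives
$$\|x_t\otimes u-Y^0_tu\|\le\|e_t(c)\otimes u-X^d_tu\|+\|e_t(d)-\Omega\|\to0\qquad(t\to0).\tag{14}$$
Also $\|Y^0_tu\|=\|X^0_tu\|\to1$. So for $x,x'\in\mathcal U$, the multiplicative function $t\mapsto\langle x_t,x'_t\rangle$ tends to $1$ at $0$. It therefore equals $e^{t\gamma(x,x')}$ for some $\gamma(x,x')\in\mathbb C$.

We now embed $G'$ in a Fock system, as in [Ar]. Differentiating at $t=0$ shows that the Hermitian kernel $\gamma$ is conditionally positive definite. Fix $\omega\in\mathcal U$. There are a separable Hilbert space $b$ and vectors $k_x\in b$ with
$$\langle k_x,k_{x'}\rangle=\gamma(x,x')-\gamma(x,\omega)-\gamma(\omega,x')+\gamma(\omega,\omega).$$
Put $\mu_x=\gamma(\omega,x)-\frac12\gamma(\omega,\omega)+\frac12\|k_x\|^2$. Then
$$\langle e^{t\mu_x}e_t(k_x),\,e^{t\mu_{x'}}e_t(k_{x'})\rangle=e^{t\gamma(x,x')} .$$
Comparing products on common refinements of partitions, we see that $x_t\mapsto e^{t\mu_x}e_t(k_x)$ extends to an isometric morphism $I:G'\to F(b)$.

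Put $V_t=(I_t\otimes1)Y_t$. This is a realisation of $\phi$ over $F(b)$. Since $k_\omega=0$, we have $I_t\omega_t=e^{t\mu_\omega}\Omega$. So (14) gives $\|V_t(u\otimes\Omega)-\Omega\otimes u\|\to0$. The vacuum expectation of $V$ is therefore a $C_0$-semigroup, and $V$ is a Stinespring cocycle.

### Parts (b) and (c)

By (3), the dilations of $\phi$ are exactly the dilations of its Stinespring cocycles. In view of Theorem 2, it remains to prove the following for any two Stinespring cocycles $V$ and $V'$, with outputs $b$ and $b'$:

* if $V$ is non-explosive, so is $V'$;
* if $\widetilde V$ is non-explosive, so is $\widetilde{V'}$.

Lemma 9 gives a morphism $C:F(b)\to F(b')$ with
$$V'_t=(C_t\otimes1)V_t.\tag{15}$$
By (1) for $V^0$ and $V'^0$, we have $\|C_t\Omega-\Omega\|\to0$. So $C$ is a *scalar cocycle*, meaning a cocycle with initial space $\mathbb C$.

By Lemma 5, the vacuum column of any scalar cocycle is $e^{-t\mu}e_t(c)$ for some vector $c$ and some $\mu$ with $\operatorname{Re}\mu\ge0$. It has $\pi_n(t,1)\le(t\|c\|^2)^n/n!$. So every scalar cocycle is non-explosive.

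Suppose $V$ is non-explosive. Let $W$ be an isometric dilation of $V$ from $a$ to $b\oplus l$. By Theorem 2(a), the scalar cocycle $C_t\Gamma(p_b)$ from $b\oplus l$ to $b'$ has an isometric dilation $D$ with the same input space. By (15), $(D_t\otimes1)W_t$ is an isometric dilation of $V'$. So $V'$ is non-explosive.

Suppose $\widetilde V$ is non-explosive. From (15), $\widetilde{V'}_t=\widetilde V_t(1\otimes\widetilde C_t)$. Write $\widetilde C_t\Omega=e^{-t\mu}e_t(c)$ with $\operatorname{Re}\mu\ge0$. The vacuum column of $\widetilde{V'}$ is then $e^{-t\mu}\widetilde V^{\,c}_t$. By Lemma 7(a), the column $\widetilde V^{\,c}$ is non-explosive. The factor $e^{-t\mu}$ multiplies $J_nu(s)$ by $e^{-\mu s_n}$, so it does not increase $\pi_n$. Hence $\widetilde{V'}$ is non-explosive. ∎

**Remark.** Belavkin's intertwining relation for unitary Weyl operators also holds in this generality. Let $\Theta$ be a unitary scalar cocycle from $a$ to $a$ such that $1\otimes\Theta_t$ commutes with $\phi_t(B(H))$. If $V$ is a Stinespring cocycle, so is $V_t(1\otimes\Theta_t)$. By (15), $V_t(1\otimes\Theta_t)=(C_t\otimes1)V_t$ for a scalar cocycle $C$.

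## 7. Sharpness

Non-standard Markov semigroups exist, by work of Holevo; see [SHW]. So the condition in Theorem 1(a) can fail. The first two examples show that (b) and (c) each impose a further restriction.

**Example 1 (no isometric dilation).** This is the classical explosive birth process. On $H=\ell^2$ with basis $(f_n)_{n\ge1}$, let $Kf_n=\frac12n^2f_n$ and $Lf_n=nf_{n+1}$, with $b=\mathbb C$. Then $\|Lu\|^2=2\operatorname{Re}\langle u,Ku\rangle$, so the formal isometry relation holds. However,
$$\langle f_1,Q^n(1)f_1\rangle=\prod_{j=1}^n\frac{j^2}{1+j^2}\not\to0 .$$
So $X=X^{K,L}$ has no isometric dilation, even with a larger initial space. The flow $X_t^*(1\otimes B)X_t$ satisfies the condition in (a) but not that in (b).

**Example 2 (a unital flow with no unitary dilation).** With $X$ as in Example 1, the cocycle $\widetilde X$ goes from $\mathbb C$ to $0$, so it is non-explosive. Let $W$ be its isometric dilation from §5. By (13), the vacuum column of $\widetilde W$ is $X$, which is explosive. So $\phi_t(B)=W_t^*(1\otimes B)W_t$ is a unital flow with one-dimensional noise. It has an isometric dilation, but by Theorem 1(c) it has no unitary one.

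**Example 3 (a common domain can be impossible).** Let $P_t=e^{-tK}$ be the right shift on $H=L^2(\mathbb R_+)$. By Corollary 3(b), there are HP cocycles with vacuum expectation $P$. We show that for every such cocycle $U$, the space $\bigcap_dD(K_d)$ is not dense.

The vacuum pair of $\widetilde U$ is $(K^*,\widetilde L)$, where $K^*=-d/dx$ on $H^1(\mathbb R_+)$. By Theorem 4,
$$\|\widetilde Lv\|^2=2\operatorname{Re}\langle v,K^*v\rangle=|v(0)|^2 .$$
Let $u\in D(K_0)\cap D(K_d)$ and $v\in D(K^*)$. By the definition of the dual,
$$\langle P^d_tu,v\rangle=\langle e_t(d)\otimes u,\widetilde U^0_tv\rangle .$$
The map $u\mapsto e_t(d)\otimes u$ is the column of the pair $(\frac12\|d\|^2,\ u\mapsto d\otimes u)$. So (6) gives
$$\langle d\otimes u,\widetilde Lv\rangle=\big\langle\big(K_0-K_d+\tfrac12\|d\|^2\big)u,v\big\rangle .$$
The right side is continuous in $v$ for the $L^2$ norm. The left side vanishes on the dense subspace where $v(0)=0$. So both vanish identically. If $\bigcap_dD(K_d)$ were dense, this would force $\widetilde L=0$, a contradiction.

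Thus Corollary 3(b) cannot be obtained within any framework, such as that of [Be], in which all the generators $K_d$ share a dense domain.
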